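\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cP}{\mathsf{P}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\UP}{\mathsf{UP}}
\newcommand{\coUP}{\mathsf{coUP}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\ioBPTIME}{\mathrm{i.o.}\text{-}\mathsf{BPTIME}}
\newcommand{\SAT}{\mathsf{SAT}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\Single}{\mathsf{Single}}
\newcommand{\entry}{\mathsf{entry}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\bs}[1]{\{0,1\}^{#1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tA}{\widetilde{A}}
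\newcommand{\cD}{\mathcal{D}}

\title{The Ogiwara--Watanabe Theorem Is Optimal for Relativizing Proofs,\\
Assuming Local Pseudorandom Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogiwara and Watanabe (1991) proved that $\cP=\NP$ if $\NP$ has a sparse hard
set under reductions that make a constant number of queries. Homer and Longpr\'e
(1994) gave an oracle relative to which this fails for any superlogarithmic
number of queries. We determine what happens in between.

Assume that $\NC^0$ contains a subexponentially secure pseudorandom generator
with polynomial stretch. We show that for \emph{every} unbounded nondecreasing
function $k$, there is an oracle relative to which $\NP$ has a tally complete set
under $k(n)$ nonadaptive queries, and yet $\NP\not\subseteq\BPP$. The oracle can
be taken to be algebraic. Thus neither relativizing nor algebrizing techniques
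can move the theorem beyond a constant number of queries.

Some assumption is necessary. We show that if $\cP=\NP$, then the theorem
extends to $O(\log n)$ adaptive queries relative to every oracle. In particular,
an unconditional oracle construction in this range would separate $\cP$ from
$\NP$.
\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}

A set is \emph{sparse} if it has polynomially many strings of each length.
Whether an $\NP$-hard set can be sparse is one of the oldest questions about
$\NP$-completeness~\cite{BH77}. The answer depends on the reduction. Under
many-one reductions, a sparse hard set implies $\cP=\NP$~\cite{Mah82}. Under
Turing reductions, a sparse hard set exists exactly when $\NP$ has
polynomial-size circuits. This collapses the polynomial hierarchy~\cite{KL80},
but relative to an oracle it is consistent with $\cP\neq\NP$~\cite{Wil85}. So it
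is natural to ask:
\begin{quote}
How many queries to a sparse set can a reduction make, if we still want to
conclude that $\cP=\NP$?
\end{quote}

Ogiwara and Watanabe~\cite{OW91} showed that any constant number is allowed, and
their proof relativizes. Homer and Longpr\'e~\cite{HL94} showed that $O(\log n)$
queries put $\NP$ in deterministic time $2^{O(\log^2 n)}$. They also constructed,
for any $k(n)=\omega(\log n)$, an oracle relative to which $\cP\neq\NP$ although
an $\NP$-complete set reduces to a tally set with $k(n)$ queries. To our
knowledge, neither boundary has moved since; see~\cite{GH00}
and~\cite[Chapter~1]{HO02} for accounts of the area.

\begin{open}\label{open:main}
Let $k$ be unbounded, with $k(n)=O(\log n)$. Can the Ogiwara--Watanabe theorem
be extended to $k(n)$ queries, or is there an oracle relative to which the
extension is false?
\end{open}

\paragraph{The logarithmic gap.}
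Each side has a clear obstacle. The known algorithms prune a search tree, and
the exponent of their running time grows with $k$. The natural oracle
construction hides the answers to all $\NP$ questions behind a secret key, which
the sparse set spells out. But a key that can be read with $O(\log n)$ queries
can also be found by exhaustive search.

\subsection{Our Results}

\subsubsection{A barrier for every unbounded number of queries}

We use the following assumption from local cryptography.

\begin{assumption}[Local pseudorandom generators]\label{asm:prg}
There are constants $c\ge2$ and $\tau,\varepsilon\in(0,1]$, and functions
$g_m\colon\bs{m}\to\bs{\lceil m^{1+\tau}\rceil}$, such that every output bit of
$g_m$ depends on at most $c$ input bits and, for all large $m$, no circuit of
size $2^{m^\varepsilon}$ distinguishes the output of $g_m$ on a uniform seed from
a uniform string with advantage greater than $2^{-m^\varepsilon}$.
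\end{assumption}

The usual candidate is Goldreich's generator~\cite{Gol00}; see~\cite{AR16,AL18}
for conjectures and evidence about its security. Generators of this kind are used
for secure computation~\cite{IKOS08} and for obfuscation~\cite{JLS21}.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{asm:prg}, for every unbounded nondecreasing function $k$
there is an oracle relative to which both of the following hold:
\begin{enumerate}
\item $\NP$ has a tally complete set under reductions that make at most $k(n)$
nonadaptive queries;
\item $\NP\not\subseteq\BPP$.
\end{enumerate}
\end{theorem}

For instance, $k(n)=\log^* n$ is allowed. We prove a stronger statement, which is
quantitative and holds for an algebraic oracle in the sense of~\cite{AW09}. Below,
$\SAT^O$ is the satisfiability problem for circuits with $O$-gates.

\begin{theorem}\label{thm:quant}
Under Assumption~\ref{asm:prg} there is $\delta>0$ with the following property.
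Let $k$ be unbounded and nondecreasing, with $k(n)\le\log n$ for large $n$. Then
there are an oracle $A$, a multiquadratic extension $\tA$ of $A$, and a tally set
$T\in\UP^A\cap\coUP^A$ such that:
\begin{enumerate}
\item $\SAT^{\tA}$ reduces to $T$ with $k(n)$ nonadaptive queries, by a
polynomial-time reduction with oracle $A$;
\item $\NP^A\not\subseteq\ioBPTIME^{\tA}\bigl[n^{k(n)^{\delta}/8}\bigr]$.
\end{enumerate}
\end{theorem}

\paragraph{The running time.}
For $k(n)=\lfloor\log n\rfloor$ the lower bound is $2^{\Omega(\log^{1+\delta}n)}$.
Our construction works with any local generator (Theorem~\ref{thm:transfer}). If
locality $k$ permits stretch $n^{\Omega(k)}$, as conjectured in~\cite{AR16}, then
the bound becomes $2^{\Omega(\log^2 n)}$. This matches the algorithm
of~\cite{HL94}.

\subsubsection{An assumption is unavoidable}

Oracle constructions are usually unconditional. Our second result explains why
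this one is not.

\begin{theorem}\label{thm:converse}
Suppose $\cP=\NP$. Then for every oracle $A$, if $\NP^A$ has a sparse hard set
under reductions that make $O(\log n)$ adaptive queries, then $\cP^A=\NP^A$.
\end{theorem}

The hypothesis $\cP=\NP$ is about machines \emph{without} an oracle, so it does
not by itself give $\cP^A=\NP^A$.

\begin{corollary}
If the Ogiwara--Watanabe theorem fails for some $k(n)=O(\log n)$ relative to some
oracle, then $\cP\neq\NP$.
\end{corollary}

The following table summarizes the resulting picture.
\begin{center}
\begin{tabular}{ll}
\hline
Number of queries & Does a sparse hard set give $\cP=\NP$ relative to every oracle?\\
\hline
$O(1)$ & Yes~\cite{OW91}\\
unbounded and $O(\log n)$ & No, under Assumption~\ref{asm:prg} (Theorem~\ref{thm:main})\\
 & Yes, if $\cP=\NP$ (Theorem~\ref{thm:converse})\\
$\omega(\log n)$ & No~\cite{HL94}\\
\hline
\end{tabular}
\end{center}

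\paragraph{What is not proved.}
We answer the oracle question in Open Problem~\ref{open:main}, under
Assumption~\ref{asm:prg}. We neither prove nor refute the unrelativized
implication for unbounded $k$. Theorem~\ref{thm:quant} says that a proof of it
must either use non-algebrizing techniques or refute the assumption.

\subsection{Intuitions}

\subsubsection{Perspective: a reduction is a local decoder}

Think of the sparse set as a secret string of polynomial length. The reduction
maps each instance to a decision tree of depth $k$ over this string, and the tree
evaluates to the correct answer. When $k=O(\log n)$, we can write down the whole
tree in polynomial time. Once written down, it no longer refers to the oracle.

An algorithm can therefore collect polynomially many explicit local constraints
on the secret. Our two theorems say that these constraints contain enough
information to find witnesses, but that extracting this information can be as
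hard as breaking a local generator.

\subsubsection{Encrypting the answers}

Let $G$ have locality $k$ and superpolynomial stretch, and let the tally set spell
out a seed $w$. For each instance $\varphi$, the oracle picks a random output
position $i$ and publishes the bit $G(w)_i\oplus\SAT(\varphi)$. The reduction
removes the mask by reading $k$ bits of $w$. The seed is long, so exhaustive
search does not find it.

There are far more instances than output positions, so the masks are reused. This
is harmless to an algorithm that sees only polynomially many of them. The real
difficulty is that $\NP$ questions can refer to the oracle. A long instance can
ask for the seed that protects shorter instances, and its answer is published
too. We handle this with one seed for each length and a hybrid argument that runs
from long instances to short ones. Once the longer instances have been disposed
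of, the answers at length $\ell$ form a table of $2^\ell$ bits that is independent
of the current seed. A subexponential-size distinguisher can simply store it.

\subsubsection{Decoding when $\cP=\NP$}

If $\cP=\NP$, we can maintain the set of all secrets that are consistent with the
constraints so far, and estimate the density of its subsets. Each step either
finds a witness or shrinks this set.

Suppose first that there is a unique witness $w^*$. We maintain pairs (candidate
witness, candidate secret). If one candidate witness is frequent, we test it.
Otherwise we find a predicate $h$ that is nearly uncorrelated with \emph{every}
shallow decision tree over the secret, and ask the reduction for a tree that
computes $h(w^*)$. Whatever tree it returns, a constant fraction of the pairs
disagree with it.

To reach a unique witness without randomness, view each witness as the graph of a
low-degree polynomial over $\F_q$. If there are few witnesses, some point of
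$\F_q^2$ isolates one. If there are many, they cover many points, and so they
should meet a small set of points that we choose. We do this $q+1$ times with
disjoint sets. A graph has only $q$ points, so the witnesses must eventually miss
one of our sets. We choose the sets so that most candidate secrets predict no
such miss, and those secrets can then be discarded.

\subsection{Discussions}

\paragraph{Earlier ideas that we use.}
Local generators were turned into weak pseudorandom functions by Applebaum and
Raykov~\cite{AR16}, and into hardness of learning by Daniely and
Vardi~\cite{DV21}. Our masks are used in the same spirit. The treatment of
algebraic queries combines the adversary polynomials of~\cite{JKRS09,AW09} with
linear algebra from~\cite{RS05}. Similar simulations appear in work on zero
knowledge~\cite{BCF17,CFS17}.

Theorem~\ref{thm:converse} is a positive relativization in the tradition
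of~\cite{BLS84,BI87}. Its proof uses the halving algorithm~\cite{Lit88,BCG96};
learning algorithms were applied to sparse hard sets in~\cite{BFHL13}. Encoding
witnesses by polynomials goes back to~\cite{CNS96,Siv99}. Our use of
limited independence against decision trees resembles cell-probe lower bounds for
polynomial evaluation~\cite{Mil95}.

\paragraph{Related thresholds.}
Buhrman and Hermo~\cite{BH95} study hard sets of very low density, and Ben
Daniel~\cite{BD26} gives oracles for membership comparability with many instances.
These works vary other parameters than the number of queries to a set of
polynomial density.

\paragraph{Which assumption is the right one?}
Our sufficient condition for an oracle is Assumption~\ref{asm:prg}, and our
necessary condition is $\cP\ne\NP$. It would be interesting to find a hardness
assumption about constraint satisfaction that is both.

\section*{Organization}
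Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:ext} shows how to
simulate a random low-degree extension. Section~\ref{sec:oracle} constructs the
oracle and proves Theorems~\ref{thm:main} and~\ref{thm:quant}.
Section~\ref{sec:converse}, which is independent of the two sections before it,
proves Theorem~\ref{thm:converse}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Notation.}
We write $[N]=\{1,\dots,N\}$, and logarithms are in base $2$. A \emph{tally} set
is a subset of $\{0\}^*$. A language $L$ is in $\ioBPTIME^O[t]$ if there is a
probabilistic oracle machine such that, for infinitely many $n$ and all
$x\in\bs n$, it halts within $t(n)$ steps and outputs $L(x)$ with probability at
least $2/3$.

\subsection{Reductions and Oracles}

Relative to an oracle $O$, a reduction to a set $S$ is a deterministic
polynomial-time machine with access to both $O$ and $S$. Only the queries to $S$
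are counted. A complete set for $\NP^O$ is a hard set that belongs to $\NP^O$.

We encode circuits so that an instance of $\SAT^O$ of length $\ell$ queries only
strings of length less than $\ell$, and so that an instance can be padded to any
greater length. Every language in $\NP^O$ reduces to $\SAT^O$ by a polynomial-time
many-one reduction that uses no oracle.

View an oracle $A$ as a sequence of functions $A_m\colon\bs m\to\{0,1\}$.
Following~\cite{AW09}, a \emph{multiquadratic extension} $\tA$ consists of one
polynomial $\tA_{m,\F}\colon\F^m\to\F$ for each $m$ and each finite field $\F$. It
has degree at most $2$ in each variable and agrees with $A_m$ on $\bs m$. A field
is named by a prime and an irreducible polynomial, and different names are treated
as different fields. We regard $\tA$ as a Boolean oracle that returns a requested
bit of $\tA_{m,\F}(x)$. The length of such a query depends only on $(m,\F)$, and
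exceeds both $m$ and $\log|\F|$.

\subsection{Local Generators with Superpolynomial Stretch}

\begin{definition}\label{def:gen}
A \emph{$(k,N)$-generator} consists of integers $a\geq2$ and $\ell_0$, and
functions $G_\ell\colon\bs{\ell^a}\to\bs{N(\ell)}$ for $\ell\ge\ell_0$, such that:
\begin{enumerate}
\item $N$ is nondecreasing and superpolynomial, and $N(\ell)\le2^{\log^2\ell}$;
\item each output bit of $G_\ell$ depends on at most $k(\ell)\le\log\ell$ input bits;
\item no circuit of size $2^{\ell^2}$ distinguishes the output of $G_\ell$ from
uniform with advantage greater than $2^{-\ell}$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:compose}
Suppose Assumption~\ref{asm:prg} holds, and let $\delta=\log(1+\tau)/\log c$. For
every unbounded nondecreasing $k$ with $k(\ell)\le\log\ell$ for large $\ell$, there
is a $(k,N)$-generator with $N(\ell)=\lfloor\ell^{k(\ell)^\delta}\rfloor$.
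\end{lemma}

\begin{proof}
We use the standard composition. Since $0<\delta\le1$, the first condition holds.
Let $a=\lceil3/\varepsilon\rceil$, $k=k(\ell)$ and $j=\lfloor\log_c k\rfloor$. Put
$m_0=\ell^a$ and $m_{i+1}=\lceil m_i^{1+\tau}\rceil$. The function
$g_{m_{j-1}}\circ\dots\circ g_{m_0}$ has locality at most $c^j\le k$. We have
$(1+\tau)^j\ge(k/c)^\delta\ge k^\delta/2$, so $m_j\ge\ell^{k^\delta}$. Let $G_\ell$
consist of the first $N(\ell)$ output bits.

Also $m_j\le m_0^{2^j}\le m_0^k\le2^{a\log^2\ell}$. By a hybrid argument, a circuit
that violates the third condition gives a distinguisher for some $g_{m_i}$. For
large $\ell$, it has size $2^{\ell^2}+O(jm_j)\le2^{\ell^3}$ and advantage greater
than $2^{-\ell}/j\ge2^{-\ell^3}$. This is impossible, since
$m_i^\varepsilon\ge\ell^3$.
\end{proof}

\subsection{Counting and Searching When $\cP=\NP$}

Call a set of strings \emph{explicit} if it is given by a circuit without oracle
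gates.

\begin{fact}\label{fact:count}
If $\cP=\NP$, then the following can be done in deterministic polynomial time.
\begin{enumerate}
\item Given explicit sets $E$ and $V$ and an integer $b$ in unary, decide whether
$V$ is empty and, if it is not, estimate $|E\cap V|/|V|$ to within $1/b$.
\item For a fixed polynomial-time predicate $R$ and an input $x$, find $y$ such
that $R(x,y,z)$ holds for all $z$, or report that there is none. Here $y$ and $z$
have polynomial length.
\end{enumerate}
\end{fact}

Both tasks lie in the polynomial hierarchy, the first by Stockmeyer's
theorem~\cite{Sto85}. The predicate in the second task may call the estimator from
the first.

\section{Simulating a Random Extension}\label{sec:ext}

A random multiquadratic extension reveals little about the function it extends. We
need this in an efficient form, because the simulation will run inside a
distinguisher.

\begin{lemma}\label{lem:sim}
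Let $f\colon\bs m\to\{0,1\}$, and let $P$ be a uniformly random multiquadratic
polynomial over $\F$ that agrees with $f$ on $\bs m$. There is an algorithm that
answers $t$ adaptive queries with exactly the same distribution as $P$. It makes
at most $t^2$ queries to $f$, samples at most $t$ uniform elements of $\F$, and
runs in time $\poly(t,m,\log|\F|)$.
\end{lemma}

\begin{proof}
Let $x^{(1)},\dots,x^{(r)}$ be the queries so far. For a polynomial $Q$, let
$\mathrm{ev}(Q)\in\F^r$ be its vector of values at these points. Let $\mathcal Z$ be
the space of multiquadratic polynomials that vanish on $\bs m$, and let
$L=\mathrm{ev}(\mathcal Z)$. For $z\in\bs m$, let $\chi_z$ be the multilinear
polynomial that is $1$ at $z$ and $0$ elsewhere on $\bs m$, and let
$v_z=\mathrm{ev}(\chi_z)$. Then $\mathrm{ev}(P)$ is uniform on the coset
$\sum_z f(z)v_z+L$.

\paragraph{Only a few values of $f$ matter.}
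Choose $U\subseteq\bs m$ so that $\{v_u\}_{u\in U}$ is a basis for the span of all
the $v_z$. Then $|U|\le r$. For $z\notin U$, write $v_z=\sum_{u\in U}c_uv_u$, and
let $Q=\chi_z-\sum_{u\in U}c_u\chi_u$. We have $\mathrm{ev}(Q)=0$ and $Q(z)=1$. So
$\chi_z-\chi_zQ$ belongs to $\mathcal Z$ and evaluates to $v_z$. Hence $v_z\in L$,
and the coset equals
\[
\sum_{u\in U}f(u)v_u+L .
\]

\paragraph{Computing $U$ and $L$.}
Suppose we are given sets $B_1,\dots,B_m\subseteq\F^r$, each of size at most $3$.
Among the coordinatewise products $b_1\cdots b_m$ with $b_j\in B_j$, we can find a
basis of their span in polynomial time. To do so, keep a basis for the products of
the first $j$ factors, multiply it by $B_{j+1}$, and discard dependent vectors.

Taking $B_j=\{\mathrm{ev}(x_j),\mathrm{ev}(1-x_j)\}$ gives $U$. The space
$\mathcal Z$ is spanned by the products $\prod_j p_j(x_j)$ in which each $p_j$ is
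one of $1$, $x$, $x^2-x$, and at least one is $x^2-x$. So $m$ more runs of the
procedure, one for each position of this factor, give a spanning set for $L$.

\paragraph{Answering a query.}
On the $r$-th query, compute $U$ and $L$, and query $f$ on $U$. Then sample the
last coordinate of a uniform element of the coset, conditioned on the earlier
answers. This coordinate is either determined or uniform in $\F$. The queries are
determined by the earlier answers and the coins of the querying algorithm, so
adaptivity does not change this conditional distribution.
\end{proof}

If a machine makes $t$ queries in total to several independent extensions, we run
one copy of the algorithm for each of them. The total number of Boolean queries is
still at most $t^2$.

\section{An Oracle for Unboundedly Many Queries}\label{sec:oracle}

In this section we turn any local generator into an oracle.

\begin{theorem}\label{thm:transfer}
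Suppose a $(k,N)$-generator exists. Then there are an oracle $A$, a multiquadratic
extension $\tA$, and a tally set $T\in\UP^A\cap\coUP^A$ such that:
\begin{enumerate}
\item $\SAT^{\tA}$ reduces to $T$ with $k(n)$ nonadaptive queries, by a
polynomial-time reduction with oracle $A$;
\item $\NP^A\not\subseteq\ioBPTIME^{\tA}[N(n)^{1/7}]$.
\end{enumerate}
\end{theorem}

\subsection{The Construction}

Let $a$, $\ell_0$ and $G_\ell$ be as in Definition~\ref{def:gen}. For $i\in[N(\ell)]$
and a bit $b$, let $\entry_\ell(i,b)$ describe the function
$w\mapsto G_\ell(w)_i\oplus b$. It lists at most $k(\ell)$ input positions, followed
by a truth table with at most $\ell$ entries. By increasing $\ell_0$, we may assume
that this fits in $\ell^2$ bits, and that $2\ell^a<2^\ell$, for all $\ell\ge\ell_0$.

We sample the oracle in \emph{levels} $\ell=\ell_0,\ell_0+1,\dots$. Level $\ell$ has
two parts.
\begin{description}
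\item[The key.] Choose $u_\ell,w_\ell\in\bs{\ell^a}$ uniformly, and let $y_\ell$ be
their concatenation. The function $A_{2\ell^a}$ is $1$ at $y_\ell$ and $0$ elsewhere.
\item[The table.] For each $\varphi\in\bs\ell$, choose $i_\varphi\in[N(\ell)]$
uniformly and independently, and set
\[
b_\varphi=G_\ell(w_\ell)_{i_\varphi}\oplus\SAT^{\tA}(\varphi).
\]
For $j\in\bs{3\ell+1}$, read as a number, $A_{4\ell+1}(\varphi,j)$ is the $j$-th bit
of $\entry_\ell(i_\varphi,b_\varphi)$, or $0$ if there is no such bit.
\end{description}
All other functions $A_m$ are zero. Once $A_m$ is defined, each $\tA_{m,\F}$ is
chosen independently and uniformly among its multiquadratic extensions.

Level $\ell$ occupies two lengths greater than $\ell$, and different levels occupy
different lengths. An instance of length $\ell$ reads only polynomials with
$m<\ell$. These belong to earlier levels or to no level, so the construction is well
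defined.

\paragraph{The tally set and the reduction.}
Let
\[
T=\{0^{\ell^{a+1}+i}:\ \ell\ge\ell_0,\ i\in[\ell^a],\ (w_\ell)_i=1\}.
\]
The length of a string determines $\ell$ and $i$. A machine can guess $y_\ell$ and
check it with one query to $A$, so $T\in\UP^A\cap\coUP^A$.

On input $\varphi$ of length $\ell\ge\ell_0$, the reduction reads the entry of
$\varphi$ from $A$. It asks $T$ for the listed bits of $w_\ell$, and evaluates the
truth table. The result is
$G_\ell(w_\ell)_{i_\varphi}\oplus b_\varphi=\SAT^{\tA}(\varphi)$. Shorter inputs are
handled by a finite table. Thus Item~1 of Theorem~\ref{thm:transfer} holds for every
outcome of the construction.

\subsection{The Keys Are Hard to Find}

Let $t(n)=\lfloor N(n)^{1/6}\rfloor$.

\begin{lemma}\label{lem:hard}
For every probabilistic oracle machine $M$ and all large $n$,
\[
\Pr\bigl[M^{\tA}(1^n)\text{ outputs }y_n\text{ within }t(n)\text{ steps}\bigr]
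\le(2t(n)^2+4)\,2^{-n}+N(n)^{-1/6}.
\]
The probability is over the construction and the coins of $M$.
\end{lemma}

\begin{proof}
Write $t=t(n)$, and stop $M$ after $t$ steps. For large $n$ we have
$n<t\le2^{\log^2n}$.

\paragraph{The hybrids.}
Call a level \emph{blank} if its key function is identically zero and its bits
$b_\varphi$ are uniform and independent of everything else. Let $\cD_\ell$ be the
distribution on oracles in which the levels up to $\ell$ are built as above and all
higher levels are blank. Extensions are always chosen at random. Let $p(\cD)$ be the
probability that $M$ outputs $y_n$ when its oracle is drawn from $\cD$.

The machine reads only polynomials with $m\le t$. So the probability in the lemma is
$p(\cD_t)$. We claim that for $n<\ell\le t$,
\begin{equation}\label{eq:step}
|p(\cD_\ell)-p(\cD_{\ell-1})|\le(t^2+3)\,2^{-\ell}+t^4/N(\ell).
\end{equation}
The point of removing levels from the top is that in $\cD_\ell$, no other part of
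the oracle depends on the polynomials at the two lengths of level $\ell$. We prove
\eqref{eq:step} in three steps.

\paragraph{Step 1: erasing the key.}
Let $\cD'$ be $\cD_\ell$ with $A_{2\ell^a}$ replaced by the zero function. Answer the
queries at length $2\ell^a$ using Lemma~\ref{lem:sim}. The two experiments then
proceed identically unless one of at most $t^2$ Boolean queries equals $y_\ell$. In
$\cD'$, the string $u_\ell$ is independent of the entire run. Hence
$|p(\cD_\ell)-p(\cD')|\le t^2\,2^{-\ell}$.

\paragraph{Step 2: replacing the generator.}
In $\cD'$, the seed $w_\ell$ is used only through $z=G_\ell(w_\ell)$. Let $\cD''$ be
the same distribution with $z$ uniform in $\bs{N(\ell)}$. We build a circuit that,
given $z$, runs $M$ and tests whether it outputs $y_n$. The circuit stores the
following data, all of which is independent of $z$:
\begin{itemize}
\item the keys and tables of the levels below $\ell$;
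\item the answers of $\tA$ to all queries of length less than $\ell$, and the
resulting values $\SAT^{\tA}(\varphi)$ for all $\varphi\in\bs\ell$;
\item for each $\varphi\in\bs\ell$, the index $i_\varphi$ and the two strings
$\entry_\ell(i_\varphi,0)$ and $\entry_\ell(i_\varphi,1)$;
\item for each level in $(\ell,t]$, a list of $t^2$ independent blank entries;
\item the coins of $M$, and $3t^2$ further random bits.
\end{itemize}
From this data and $z$, the circuit can answer any Boolean query to $A$ of length at
most $t$. At level $\ell$ it computes $b_\varphi=z_{i_\varphi}\oplus\SAT^{\tA}(\varphi)$.
At a higher level it assigns the next unused entry in the list to each new $\varphi$.

Queries of $M$ of length less than $\ell$ are answered from the stored data. The
levels up to $\ell$ depend on the extension only through these short queries. So,
given $A$ and the stored answers, the polynomials reached by longer queries are
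independent uniform extensions. The circuit simulates them with Lemma~\ref{lem:sim}.
Each field has size at most $2^t$, and each field element is sampled from $3t$ random
bits. This causes a total statistical error of at most $2^{-t}\le2^{-\ell}$.

The circuit has size $2^{O(\ell)}\poly(t)\le2^{\ell^2}$, because
$t\le2^{\log^2\ell}$. For each fixed value of the stored data, its advantage against
$G_\ell$ is therefore at most $2^{-\ell}$. Averaging over the data, and adding the
sampling error on both sides, gives $|p(\cD')-p(\cD'')|\le3\cdot2^{-\ell}$.

\paragraph{Step 3: the masks are rarely reused.}
The distributions $\cD''$ and $\cD_{\ell-1}$ differ only in the table of level $\ell$.
Answer the queries at length $4\ell+1$ using Lemma~\ref{lem:sim}, so that at most
$t^2$ entries are inspected. Each newly inspected entry has a fresh uniform index
$i_\varphi$. As long as these indices are distinct, the bits $z_{i_\varphi}$ are
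independent and uniform. So are the bits $b_\varphi$, exactly as in a blank level. An
index repeats with probability at most $t^4/N(\ell)$. This proves \eqref{eq:step}.

\paragraph{The last hybrid.}
In $\cD_n$, only the polynomials at length $2n^a$ depend on $u_n$. By
Lemma~\ref{lem:sim}, they can be replaced by $t^2$ Boolean queries to the indicator
function of $y_n$. Hence $p(\cD_n)\le(t^2+1)\,2^{-n}$. Summing \eqref{eq:step} over
$\ell$, and using that $N$ is nondecreasing, we obtain
\[
p(\cD_t)\le(t^2+1)\,2^{-n}+(t^2+3)\,2^{-n}+t^5/N(n).
\]
The lemma follows, since $t^5\le N(n)^{5/6}$.
\end{proof}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Only Item~2 remains. The bound in Lemma~\ref{lem:hard} is summable over $n$, because
$N$ is superpolynomial and $t(n)\le2^{\log^2n}$. There are countably many machines.
So, with probability $1$, the oracle has the following property: for every $M$ and
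all large $n$, the probability over the coins of $M$ that $M^{\tA}(1^n)$ outputs
$y_n$ within $t(n)$ steps is less than $1/2$. Fix such an oracle.

Let $L$ contain a string $x$ of length $n\ge\ell_0$ if $x$, read in binary, is a
number $i\in[2n^a]$ with $(y_n)_i=1$. Then $L\in\NP^A$. Suppose a machine decides $L$
in time $N(n)^{1/7}$ on infinitely many lengths $n$. Run it $O(n)$ times for each $i$
and take majorities. On those lengths, this outputs $y_n$ with probability at least
$1/2$ in time $\poly(n)\cdot N(n)^{1/7}$. For large $n$ this is at most $t(n)$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
Combine Lemma~\ref{lem:compose} with Theorem~\ref{thm:transfer}. For large $n$ we have
$N(n)^{1/7}\ge n^{k(n)^\delta/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:quant} to
$k'(\ell)=\min\{k(\lceil\log\ell\rceil),\lfloor\log\ell\rfloor\}$, and take $\tA$ as the
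oracle. Since $k'$ is unbounded, $\NP^{\tA}\not\subseteq\BPP^{\tA}$. A language in
$\NP^{\tA}$ reduces to instances of $\SAT^{\tA}$ of some polynomial length $p(n)$. So it
reduces to $T$ with $k'(p(n))$ queries, which is at most $k(n)$ for large $n$. Short
inputs are handled by a finite table. Finally, $T\in\NP^{\tA}$.
\end{proof}

\section{Logarithmically Many Queries When $\cP=\NP$}\label{sec:converse}

We now prove Theorem~\ref{thm:converse}. Throughout this section, assume $\cP=\NP$, and
fix an oracle $A$ and a reduction from $\SAT^A$ to a sparse set with $O(\log n)$
adaptive queries. By adding a clock, we may assume that the reduction obeys its time
and query bounds for every sequence of answers.

\subsection{Filters, Trees and Hypotheses}

Let $C$ be an instance of $\SAT^A$ of length $n$. Small instances can be solved by
exhaustive search, so assume that $n$ is large. After adding dummy inputs, the
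satisfying assignments of $C$ form a set $W\subseteq\bs n$. We can test membership in
$W$ using $A$, and we want to decide whether $W$ is empty.

A \emph{filter} is a subset $F\subseteq\bs n$ given by an oracle-free circuit of size
at most $n^7$. The statement $W\cap F\neq\emptyset$ is an instance of $\SAT^A$, which
we pad to length $n^8$. On inputs of this length, the reduction makes at most
$k=O(\log n)$ queries to the sparse set, where we take $k\geq 1$. Call a string
\emph{relevant} if its length is at most the running time of the reduction on such
inputs. The sparse set has at most $s=\poly(n)$ relevant strings.

A \emph{hypothesis} is a string of $\sigma=\poly(n)$ bits that encodes a set $S$ of at
most $s$ relevant strings. We use an encoding in which every $\sigma$-bit string
denotes such a set, and every such set has a code. We write $S$ for both a hypothesis
and its set. Fix a hypothesis $S^*$ that denotes the relevant part of the sparse set.

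Given a filter $F$, run the reduction on all $2^k=\poly(n)$ sequences of answers. This
takes polynomial time with oracle $A$. It produces a decision tree $\tau_F$ of depth at
most $k$, whose nodes ask questions of the form ``$y\in S$?'', such that
\begin{equation}\label{eq:tree}
\tau_F(S^*)=1\iff W\cap F\ne\emptyset .
\end{equation}
The tree has no oracle gates. So sets of hypotheses defined by such trees are explicit,
and Fact~\ref{fact:count} applies to them.

\subsection{Finding a Unique Witness}

A \emph{term} is a conjunction of at most $k$ conditions, each of the form $y\in S$ or
$y\notin S$ for a relevant $y$. Let $\mathcal H$ be the family of predicates
$h\colon\bs n\to\{0,1\}$ obtained by evaluating a polynomial of degree less than $2n$
over $\F_{2^n}$ and taking the first bit. A random $h\in\mathcal H$ is $2n$-wise
independent, and every $h\in\mathcal H$ has circuits of size $O(n^3)$. Put
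$B=1024\,n\,4^k$, which is polynomial in $n$.

\begin{lemma}\label{lem:bias}
Let $\mu$ be a distribution on pairs $(w,S)$ in which every $w\in\bs n$ has probability
at most $1/B$. Then there is $h\in\mathcal H$ such that for every term $\gamma$,
\[
\Bigl|\mathbb E_\mu\bigl[\gamma(S)\,(-1)^{h(w)}\bigr]\Bigr|\le2^{-k}/8 .
\]
\end{lemma}

\begin{proof}
Call the left-hand side the \emph{bias} of $\gamma$. Let $\eta=2^{-k}/(16k)$, and call
$y$ \emph{popular} if $\Pr_\mu[y\in S]\ge\eta$. There are at most $s/\eta$ popular
strings. So at most $(2s/\eta+1)^k=2^{O(\log^2n)}$ terms mention only popular strings.

Fix such a term $\gamma$. Let $a_w$ be the probability that the first component is $w$
and $\gamma(S)$ holds. Then $\sum_wa_w^2\le1/B$. For a random $h\in\mathcal H$, let
$X=\sum_wa_w(-1)^{h(w)}$. The $2n$-th moment of $X$ is the same as for fully independent
signs, so
\[
\mathbb E[X^{2n}]\le(2n-1)!!\,\Bigl(\sum_wa_w^2\Bigr)^n\le(2n/B)^n .
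\]
By Markov's inequality, $\Pr[|X|>2^{-k}/16]\le(512\,n\,4^k/B)^n=2^{-n}$. By a union
bound, some $h$ gives bias at most $2^{-k}/16$ to all these terms.

Now consider any term. If it requires $y\in S$ for an unpopular $y$, then its bias is at
most $\eta$. Otherwise, deleting its conditions on unpopular strings changes its value
with probability at most $k\eta=2^{-k}/16$. In both cases the bias is at most $2^{-k}/8$.
\end{proof}

\begin{lemma}\label{lem:single}
There is a deterministic polynomial-time algorithm $\Single$ with oracle $A$ that, given
a filter $F$ of size at most $n^7/2$, either outputs an element of $W$ or fails. It does
not fail if $|W\cap F|=1$.
\end{lemma}

\begin{proof}
The algorithm maintains an explicit set $V$ of pairs $(w,S)$, which initially contains
all pairs. If $V$ becomes empty, it fails. Otherwise, let $\mu$ be uniform on $V$. Using
Fact~\ref{fact:count} with accuracy $1/(4B)$, the algorithm either finds a string $w$ of
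probability at least $1/(2B)$, or learns that every $w$ has probability at most $1/B$.

\paragraph{A frequent candidate.}
In the first case, test whether $w\in W$. If so, output $w$. If not, delete from $V$ all
pairs whose first component is $w$.

\paragraph{No frequent candidate.}
In the second case, search for $h\in\mathcal H$ such that every term has estimated bias
at most $3\cdot2^{-k}/16$, where the estimates have error at most $2^{-k}/16$. Such an
$h$ exists by Lemma~\ref{lem:bias}, and it can be found by Fact~\ref{fact:count}. Under
it, every term has true bias at most $2^{-k}/4$.

Compute the tree $\tau=\tau_{F'}$ for the filter $F'=F\cap h^{-1}(1)$, and delete from $V$
all pairs with $\tau(S)\ne h(w)$. The tree has at most $2^k$ leaves, and each leaf is
described by a term. Hence
\[
\Bigl|\mathbb E_\mu\bigl[(-1)^{\tau(S)+h(w)}\bigr]\Bigr|\le1/4 ,
\]
so at least a $3/8$ fraction of $V$ is deleted.

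\paragraph{Analysis.}
Each round that does not output a witness deletes at least a $1/(2B)$ fraction of $V$.
So there are $O(B(n+\sigma))$ rounds. Each round adds one condition of polynomial size to
the circuit for $V$, so the total time is polynomial.

Suppose $W\cap F=\{w^*\}$. The pair $(w^*,S^*)$ is never deleted in the first case, since
$w^*\in W$. It is never deleted in the second case either, since \eqref{eq:tree} gives
$\tau(S^*)=h(w^*)$. Hence $V$ never becomes empty, and the algorithm outputs a witness.
\end{proof}

\subsection{From Many Witnesses to One}

Let $q$ be a prime with $n^3\le q\le2n^3$. Call the elements of $\F_q^2$ \emph{cells}. A
string $w\in\bs n$ \emph{covers} the cell $(u,v)$ if $\sum_iw_iu^{i-1}=v$. Each string
covers exactly $q$ cells, and two distinct strings cover at most $n-1$ common cells. For
a set $H$ of cells, let $[H]$ be the set of strings that cover some cell in $H$. We write
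$[e]$ for $[\{e\}]$. Put
\[
r=\lfloor q/n\rfloor,\qquad\kappa=rq/2,\qquad g=\lfloor n^2/8\rfloor .
\]

\begin{lemma}\label{lem:cells}
Let $W'\subseteq\bs n$ be nonempty. Then either some cell is covered by exactly one
element of $W'$, or at least $\kappa$ cells are covered by elements of $W'$.
\end{lemma}

\begin{proof}
If $|W'|<r$, then any one element shares fewer than $rn\le q$ of its $q$ cells with the
others. If $|W'|\ge r$, then any $r$ elements cover at least
$rq-\binom r2(n-1)\ge rq/2$ cells.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
We decide whether $W$ is empty in polynomial time with oracle $A$.

\paragraph{Description of the algorithm.}
Maintain an explicit set $U$ of hypotheses, which initially contains all of them. If $U$
becomes empty, reject. Otherwise, make the following \emph{pass}. Let $F_0=\bs n$. For
$j=0,1,\dots,q$:
\begin{enumerate}
\item Run $\Single(F_j\cap[e])$ for every cell $e$. If a witness is found, accept.
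\item Compute the trees $\tau_{F_j\cap[e]}$ for all cells $e$. For a hypothesis $S$, let
$X_j(S)=\{e:\tau_{F_j\cap[e]}(S)=1\}$.
\item Find a set $H_j$ of at most $g$ cells, disjoint from $H_0,\dots,H_{j-1}$, such that
\[
M_j=\{S\in U:\ |X_j(S)|\ge\kappa\ \text{ and }\ X_j(S)\cap H_j=\emptyset\}
\]
has size at most $|U|/(4q)$.
\item Let $F_{j+1}=F_j\cap[H_j]$.
\end{enumerate}
At the end of the pass, replace $U$ by $M_0\cup\dots\cup M_q$.

\paragraph{Step 3 can be carried out.}
At most $qg\le rq/8$ cells have been used, since $r\ge n^2$. So if $|X_j(S)|\ge\kappa$,
then $X_j(S)$ contains at least $rq/4$ unused cells. A uniformly random unused cell lies
in $X_j(S)$ with probability at least $r/(4q)\ge1/(8n)$. Hence $g$ independent choices all
miss $X_j(S)$ with probability $e^{-\Omega(n)}\le1/(8q)$. By averaging, some $H_j$ has
$|M_j|\le|U|/(8q)$. The set $M_j$ is explicit. So Fact~\ref{fact:count}, with accuracy
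$1/(16q)$, finds an $H_j$ with $|M_j|\le|U|/(4q)$.

\paragraph{Running time.}
Each $F_j$ is a combination of $O(qg)=O(n^5)$ tests of whether a string covers a cell.
Each test has size $O(n\log^2n)$. So all the sets passed to $\Single$ are filters of size
at most $n^7/2$. A pass takes polynomial time and adds one condition of polynomial size to
the circuit for $U$. It multiplies $|U|$ by at most $(q+1)/(4q)\le1/2$. So there are at
most $\sigma+1$ passes.

\paragraph{Correctness.}
The algorithm accepts only when it has a witness. Suppose that $W\ne\emptyset$. We show
that a pass which starts with $S^*\in U$ either accepts or ends with $S^*\in U$. It follows
that the algorithm never rejects.

Suppose the pass does not accept. A string in $F_{q+1}$ would cover a cell in each of the
$q+1$ disjoint sets $H_0,\dots,H_q$. But a string covers only $q$ cells, so $F_{q+1}$ is
empty. Hence there is $j$ with
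\[
W\cap F_j\ne\emptyset\qquad\text{and}\qquad W\cap F_{j+1}=\emptyset .
\]
By \eqref{eq:tree}, $X_j(S^*)$ is exactly the set of cells covered by elements of
$W\cap F_j$. No cell is covered by exactly one such element, since Step~1 would then have
accepted, by Lemma~\ref{lem:single}. So $|X_j(S^*)|\ge\kappa$, by Lemma~\ref{lem:cells}.
Since $W\cap F_j\cap[H_j]$ is empty, $X_j(S^*)$ is disjoint from $H_j$. Therefore
$S^*\in M_j$, as required.

Thus $\SAT^A\in\cP^A$, and so $\cP^A=\NP^A$.
\end{proof}

\end{document}
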